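\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Ker}{\mathop{\rm Ker}\nolimits}
\newcommand{\rad}{\mathop{\rm rad}\nolimits}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\Ext}{\mathop{\rm Ext}\nolimits}
\newcommand{\GL}{\mathop{\rm GL}\nolimits}
\newcommand{\cC}{{\cal C}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cY}{{\cal Y}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{The optimal growth rate of the number of one-parameter families
of modules over a tame algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a tame algebra with $r$ simple modules. Its indecomposable
modules of dimension at most $d$ form a finite number $f(d,A)$ of single
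modules and one-parameter series. Br\"ustle and Sergeichuk showed that
$f(d,A)\le (d+1)^r4^{d^2(\dim A)^2}$.

We prove that
$$
f(d,A)\le r\,d^{\,c}\,2^d,
$$
where $c$ is an absolute constant. The estimate is optimal up to the factor
$d^{\,c}$: for all $r$ and $d$, there is a tame algebra with $r$ simple
modules and $f(d,A)\ge r(2^d-1)$.

{\it AMS classification:} 15A21; 16G60.

{\it Keywords:} Tame algebras; Growth; Subspace problems; Harada--Sai lemma.
\end{abstract}

\section{Introduction}\label{s1}

All algebras and (left) modules are finite dimensional over an algebraically
closed field $k$. An algebra $A$ is {\it tame} \cite{dro} if, for each $n$,
its indecomposable $n$-dimensional modules occur among the specializations of
finitely many $A$-$k[x]$-bimodules that are free of finite rank over $k[x]$.

By a {\it line} we mean a family $X_\lambda$ of pairwise nonisomorphic
indecomposable modules whose matrices are regular functions of
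$\lambda\in k\setminus F$. The set $F$ is finite, and its elements are the
{\it punctures} of the line. A single isomorphism class is a {\it point}, and
a {\it division} of a set of isomorphism classes is a partition of it into
finitely many points and lines. For a tame algebra $A$, let $f(d,A)$ be the
least number of parts in a division of the set of indecomposable modules of
dimension at most $d$.

Gabriel, Nazarova, Roiter, Sergeichuk, and Vossieck \cite{gab} showed, by a
reduction to subspace problems, that straight lines suffice to parametrize
almost all indecomposable modules of each dimension. Br\"ustle \cite{bru}
bounded the number of lines by a function that is more than doubly
exponential in $d$.

Sergeichuk \cite{ser} obtained the points and lines from canonical matrices
of projective presentations. Counting these matrices, Br\"ustle and
Sergeichuk \cite{bs} proved that
\begin{equation}\label{1.1}
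f(d,A)\le\binom{d+r}{r}4^{d^2(\delta_1^2+\dots+\delta_r^2)},
\end{equation}
where $\delta_1,\dots,\delta_r$ are the dimensions of the indecomposable
projective modules. This is the best published estimate for arbitrary tame
algebras that we know. Much more can be said when the modules have been
classified. For string algebras, see \cite{gel,but} and the asymptotic count
of bands by Easwar, Kuber, and Mittal \cite{eas}.

We show that, up to a polynomial factor, no tame algebra has more modules
than string algebras can have:
\begin{itemize}
\item[(i)] There is an absolute constant $c$ such that
$$f(d,A)\le r\,d^{\,c}\,2^d$$
for all $d$ and all tame algebras $A$ with $r$ simple modules. An estimate of
the same form holds for the number of indecomposable canonical zero- and
one-parameter matrices that is bounded in \cite{bs}.

\item[(ii)] For all $r$ and $d$, there is a tame algebra with $r$ simple
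modules such that $f(d,A)\ge r(2^d-1)$. The supremum of the growth rates
$\limsup_d f(d,A)^{1/d}$ of tame algebras is equal to $2$.
\end{itemize}
We do not determine the best power of $d$ in (i).

Subspace problems with bonds, their reduction with respect to a subfunctor,
and the separate treatment of pencils are ideas of \cite{gab}. We prove what
we need about them in the language of extensions. The bound $4$ for the width
of a tame subspace problem is also classical \cite{naz,gab}. We combine it
with the Harada--Sai lemma \cite{har}, which is the source of the number $2$:
a summand of dimension $w$ that can take part in a given step of the
reduction is one of at most $4\cdot2^w$ modules. The main work is to arrange
the reduction so that all the other choices contribute only a polynomial
factor.

Section \ref{s2} deals with subspace problems, and Section \ref{s3} describes
the reduction algorithm. In Section \ref{s4} we count its outcomes. The
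statements (i) and (ii) are derived in Section \ref{s5}.

\section{Subspace problems with bonds}\label{s2}

In Sections \ref{s2}--\ref{s4}, we fix $d\ge2$ and a basic tame algebra $A$
with $r$ simple modules whose radical $R$ satisfies $R^d=0$. All constants,
including those in $O(\cdot)$, are absolute. Logarithms are to base $2$. We
use three known facts.
\begin{itemize}
\item[(F1)] If a variety $Z$ parametrizes $n$-dimensional modules and each
isomorphism class occupies a subset of $Z$ of dimension at most $e$, then
$\dim Z-e\le n$. (By tameness, all $n$-dimensional modules occur in finitely
many families with at most $n$ parameters.)
\item[(F2)] A composition of $2^j-1$ nonisomorphisms between indecomposable
modules of dimension at most $w$ has rank at most $\max(w-j,0)$; see
\cite{har} and \cite[Sect. VI.1]{ars}.
\item[(F3)] In each dimension, all but finitely many indecomposable modules
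$X$ satisfy $\tau X\simeq X$, where $\tau$ is the Auslander--Reiten
translation \cite[Theorem D]{cra}.
\end{itemize}

It follows from (F1) that
\begin{equation}\label{2.1}
\dim P\le 4d\quad\text{for each indecomposable projective or injective }P.
\end{equation}
Indeed, let $P$ be projective, $Q=P/R^{j+1}P$, and
$R^jQ=\bigoplus S_i^{c_i}$ with distinct simple $S_i$. The submodules of
$R^jQ^{2t}$ isomorphic to $\bigoplus S_i^{c_it}$ form a variety of dimension
$t^2\sum c_i^2$. Two of them give isomorphic quotients of $Q^{2t}$ only if
they are conjugate under $\Aut Q^{2t}$, which acts on them through
$\GL_{2t}$. For large $t$, (F1) gives $\sum c_i^2\le4$. The injective case is
dual.

A {\it category} will mean a full subcategory of modules that is closed under
isomorphisms, direct sums, and summands. {\it Functors} are contravariant and
$k$-linear, and their values are finite dimensional spaces. We write $vg$ for
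the image of an element $v$ under a homomorphism $g$, and $\langle v\rangle$
for the subfunctor generated by $v$. The elements $vg$ with radical $g$ span
the radical of the functor. A simple functor is nonzero on exactly one
indecomposable module, its {\it vertex}. The dimension of its value on $N$ is
the multiplicity of the vertex in $N$.

Let $S$ be a simple module and $E=\Ext^1_A(-,S)$. A {\it pair} $(N,U)$
consists of a module $N$ and a subspace $U\subset E(N)$. Its {\it height} is
$\dim U$, and it is {\it trivial} if $U=0$. We give a pair by a matrix whose
rows form a basis of $U$ and whose columns correspond to summands of $N$. A
pair determines the universal extension
$$
0\longrightarrow T\longrightarrow M(N,U)\longrightarrow N\longrightarrow0,
\qquad T=U^*\otimes S.
$$
A homomorphism $g:N\to N_1$ lifts to $M(N,U)\to M(N_1,U_1)$ if and only if
$U_1g\subset U$, and then the lifting acts on $T$ as the transpose of
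$U_1\to U$. The kernel of $E(N)\to E(M(N,U))$ is $U$, and
\begin{equation}\label{2.2}
M(N,U)=M\bigl(M(N,U'),\,U/U'\bigr)\quad\text{for }U'\subset U.
\end{equation}

Let $\cC$ be a category whose indecomposable modules have dimension at most
$d$, let $W$ be a subfunctor of $E$ on $\cC$, and let $\cK$ be a finite
nonempty set of subfunctors of $W$, called {\it bonds}. A pair $(N,U)$ is
{\it admissible} if $N\in\cC$, $U\subset W(N)$, and $U\cap K(N)=0$ for all
$K\in\cK$. An element of $W(N)$ is {\it admissible} if it lies in no bond. We
call $\cP=(\cC,W,\cK)$ a {\it problem} if all admissible pairs satisfy the
condition
\begin{equation}\label{2.3}
\text{each homomorphism from $M(N,U)$ to a module of $\cC$ is zero on $T$.}
\end{equation}
Then $T$ is the common kernel of these homomorphisms. Hence all homomorphisms
between the modules of admissible pairs preserve $T$, and the isomorphisms
and direct decompositions of these modules correspond to those of the pairs.

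A module {\it belongs} to $\cP$ if it is the module of a nontrivial
admissible pair. We consider only problems to which some module of dimension
at most $d$ belongs. A bond that is contained in another bond imposes no
condition and is always discarded.

Let $e_1,\dots,e_r$ be primitive orthogonal idempotents with sum $1$. For
$1\le j<d$ and $1\le i\le r$, consider the ideals
$$
I=R^{j+1}+(e_i+\dots+e_r)R^j,\qquad I'=R^{j+1}+(e_{i+1}+\dots+e_r)R^j.
$$
Take $S=Ae_i/Re_i$, the category generated by the $A/I$-modules of dimension
at most $d$, the functor $W=\Ext^1_{A/I'}(-,S)$, and the single bond
$\Ext^1_{A/I}(-,S)$. A pair with $U\subset W(N)$ is admissible if and only if
$I\,M(N,U)=T$, so \eqref{2.3} holds. These are the {\it initial problems}. A
nonsimple indecomposable module $M$ of dimension at most $d$ belongs to
exactly one of them, namely to the one with $I'M=0\ne IM$.

We transform a problem and its admissible pair $(N,U)$, where
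$\dim M(N,U)\le d$, by three operations. Each of them depends on a subfunctor
$V\subset W$ and preserves the module $M(N,U)$.

{\it Restriction to $V$} applies if $U\subset V(N)$. It replaces $W$ by $V$
and each bond $K$ by $K\cap V$.

{\it Addition of the bond $V$} applies if $U\cap V(N)=0$.

{\it The cut by $V$} replaces $\cC$ by the category $\cC'\supset\cC$
generated by the modules $M(N_1,U_1)$ of dimension at most $d$, where
$(N_1,U_1)$ is admissible and $U_1\subset V(N_1)$. Each subfunctor
$G\subset W$ extends to $\cC'$ by
$$
G'(M(N_1,U_1))=(G(N_1)+U_1)/U_1.
$$
The new functor is $W'$, and the new bonds are $V'$ and all $K'$, $K\in\cK$.
The pair $(N,U)$ is replaced by
\begin{equation}\label{2.4}
(M(N,U'),\,U/U'),\qquad U'=U\cap V(N).
\end{equation}
The cut is {\it proper} if $U'\ne0$. Every new admissible pair has the form
\eqref{2.4} for some old admissible pair $(N,U)$. To check \eqref{2.3}, take
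a homomorphism $M(N,U)\to M(N_1,U_1)\in\cC'$. It induces $g:N\to N_1$ with
$U_1g\subset U\cap V(N)=U'$, and so it is zero on $(U/U')^*\otimes S$.

Let $\cP'$ be obtained from $\cP$ by several operations. Induction gives the
following properties.
\begin{itemize}
\item[(D1)] Each admissible pair of $\cP'$ arises from an admissible pair of
$\cP$. If its first component lies in $\cC$, then the two pairs coincide. On
$\cC$, we have $W'\subset W$.
\item[(D2)] Each $Z\in\cC'$ has the form $M(N,U)$ for an admissible pair of
$\cP$. If a bond $K$ has become $K'$, then
$\dim(W'/K')(Z)\le\dim(W/K)(N)-\dim U$.
\end{itemize}

We call a functor $\Phi$ {\it narrow} if $\dim\Phi(Y)\le4$ for all
indecomposable $Y$ and every semisimple subquotient of its restriction to any
subcategory has length at most $4$.

\begin{lemma}\label{l1}
{\rm(a)} Let $\cC$ be any category, $N_0\in\cC$, and $0\ne\xi\in E(N_0)$. If
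$(N_0,k\xi)$ satisfies \eqref{2.3}, then $E/\langle\xi\rangle$ is narrow on
$\cC$.

{\rm(b)} In a problem, $W/G$ is narrow whenever the subfunctor $G$ is a bond
or is contained in no bond.
\end{lemma}

\begin{proof}
In case (a), put $W=E$ and $G=\langle\xi\rangle$. In case (b), choose
$N_0\in\cC$ and $\xi\in G(N_0)$ that lies in no bond other than $G$; a direct
sum of elements chosen for the separate bonds will do. Put $\Phi=W/G$.

Given an $m$-dimensional subspace $\bar U\subset\Phi(N)$, lift a basis of it
to a column $v$ over $W(N)$. The pair with the matrix $[\,\xi I_m\ \ v\,]$ on
$N_0^m\oplus N$ satisfies \eqref{2.3}: in case (a) its module contains
$M(N_0,k\xi)^m$, and in case (b) it is admissible. So its module determines
this pair, and hence its image $(N_0^m,0)\oplus(N,\bar U)$ modulo $G$. By the
Krull--Schmidt theorem, the module determines the $\Aut N$-orbit of $\bar U$.
In view of (F1), it suffices to construct, for a functor that is not narrow,
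families of orbits with at least $t^2$ parameters and with $m$ and $\dim N$
linear in $t$.

Suppose that there is a semisimple subquotient of length $5$ on some
subcategory, in which the vertex $Y$ occurs $c_Y$ times. Put
$c=\sum c_Y^2\ge5$ and $N=\bigoplus Y^{c_Yt}$. The value of the subquotient
on $N$ has dimension $ct$, and $\Aut N$ acts on it through a group of
dimension $ct^2$. Its $2t$-dimensional subspaces, lifted to $\Phi(N)$, give
at least $2(c-2)t^2-ct^2\ge t^2$ parameters.

Suppose that $\dim\Phi(Y)\ge5$. Take a composition series
$0=\Phi_0\subset\Phi_1\subset\cdots$ of $\Phi(Y)$ over $\End Y$, and choose
$v_i\in\Phi_i\setminus\Phi_{i-1}$. Put $N=Y^{2t}$ and
$\bar U=\bigoplus_{i=1}^5v_i\otimes U_i$ with $t$-dimensional subspaces
$U_i\subset k^{2t}$. Passing to the factors of the series, we recover from
the orbit of $\bar U$ the $\GL_{2t}$-orbit of $(U_1,\dots,U_5)$. This gives
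at least $5t^2-4t^2$ parameters.
\end{proof}

Let $L\ge0$ be an integer. A functor is {\it $L$-large} if all homomorphisms
of rank at most $L$ between indecomposable modules act on it as zero. Such a
functor vanishes on the modules of dimension at most $L$. Every functor is
$0$-large.

\begin{lemma}\label{l2}
Let $\Phi$ be narrow.

{\rm(a)} If $\Phi$ is $L$-large, then $\sum\dim\Phi(Y)\le4\cdot2^{w-L}$,
where the sum is over the indecomposable modules of dimension at most $w$.

{\rm(b)} For each $L\ge1$, $\Phi$ has a filtration with at most $10\cdot2^L$
factors, each of which is either $L$-large or simple with a vertex of
dimension at most $L$.
\end{lemma}

\begin{proof}
(a) We may assume that $w>L$. Restrict $\Phi$ to the category generated by
the modules in question. By (F2), the restriction has fewer than $2^{w-L}$
nonzero radical layers, and each of them has length at most $4$.

(b) Call a homomorphism {\it thin} if it is a nonisomorphism of rank at most
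$L$ between indecomposable modules. Let $\Phi^{(n)}$ be generated by all
$vg_1\cdots g_n$ with thin $g_i$. Factoring $g_1,g_3,g_5,\dots$ through their
images and applying (F2) to the summands of these images, we see that
$\Phi^{(n)}=0$ for $n=2^{L+1}-1$. Thin homomorphisms act as zero on
$\Phi^{(n)}/\Phi^{(n+1)}$. So this functor is a direct sum of an $L$-large
functor and a semisimple functor whose vertices have dimension at most $L$.
The latter has length at most $4$.
\end{proof}

By (a), a narrow functor on the category of a problem has finite length.

A bond $K$ is {\it simple} if $W/K$ is simple, and {\it loose} otherwise. The
vertex of a simple bond is that of $W/K$. A problem is {\it stable} if all
its bonds are simple. For a stable problem, we use the following notation:
$Y_1,\dots,Y_q$ are the distinct vertices of its bonds,
$$
N_0=Y_1\oplus\dots\oplus Y_q,\qquad \bar W=W/\rad W,
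$$
$W^\circ$ is the subfunctor generated by $W(N_0)$, and $\xi\in W(N_0)$ is a
fixed admissible element. Such an element exists because each bond is given
by a hyperplane in some $\bar W(Y_i)$. For every admissible pair $(N,U)$ of
height $m$, the module $N_0^m$ is a summand of $N$. In particular,
$\dim N_0<d$.

A stable problem {\it has a pencil} if $\dim\bar W(Y_i)\ge2$ for some $i$,
say for $i=1$. In this case, fix $\kappa\in W(Y_1)\setminus(\rad W)(Y_1)$
that lies in a bond with vertex $Y_1$, and put
$$
\xi_\lambda=\xi+\lambda\kappa,\qquad X_\lambda=M(N_0,k\xi_\lambda).
$$
Each bond contains at most one of the elements $\xi_\lambda$. A value
$\lambda$ with admissible $\xi_\lambda$ is {\it ordinary} if
$\tau X_\lambda\simeq X_\lambda$, and {\it special} otherwise.

\begin{lemma}\label{l3}
Let a stable problem have a pencil.

{\rm(a)} $\dim\bar W(Y_1)=2$ and $\dim\bar W(Y_i)=1$ for $i>1$. For each
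admissible $\eta\in W(N_0)$, the space $\eta\End N_0$ is a hyperplane in
$W(N_0)$ containing $(\rad W)(N_0)$.

{\rm(b)} There are at most $d^{O(1)}$ special values.

{\rm(c)} If $\lambda$ is ordinary, then $\langle\xi_\lambda\rangle(Z)=W(Z)$
for all indecomposable $Z\in\cC$ other than $Y_1,\dots,Y_q$. In particular,
$W=W^\circ$.
\end{lemma}

\begin{proof}
We consider only those $\lambda$ for which $\xi_\lambda$ is admissible. The
modules $X_\lambda$ are indecomposable, since a nontrivial summand of
$(N_0,k\xi_\lambda)$ is admissible and so contains all $Y_i$.

(a) Since $\xi$ was arbitrary, we may assume that $\eta=\xi$. A homomorphism
$X_\lambda\to X_\mu$ acts on $S$ as a scalar $a$ and induces $g\in\End N_0$
with $\xi_\mu g=a\xi_\lambda$. If $\lambda\ne\mu$, then comparison in
$\bar W(Y_1)$ gives $a=0$. So the $X_\mu$ are pairwise nonisomorphic, and by
Lemma \ref{l1}(a) the functor $E/\langle\xi\rangle$ is narrow on the category
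generated by $N_0$ and all $X_\mu$, $\mu\ne0$. By Lemma \ref{l2}(a), it
vanishes on some $X_\mu$.

The space $E(N_0)/k\xi_\mu$ embeds in $E(X_\mu)$, and all homomorphisms
$X_\mu\to N_0$ factor through $X_\mu/S=N_0$. Hence
$E(N_0)=\xi\End N_0+k\xi_\mu$, and $\xi\End N_0$ has codimension at most $1$
in $W(N_0)$. Its image in $\bar W(N_0)$ has codimension
$\sum_i(\dim\bar W(Y_i)-1)\ge1$. This proves (a).

(b) Combining minimal projective presentations of $S$ and $N_0$, we obtain
projective presentations $\varphi_\lambda:P\to Q$ of $X_\lambda$, in which
$P$ and $Q$ are fixed and $\varphi_\lambda$ is a linear polynomial in
$\lambda$. The matrices of $X_\lambda$ may also be taken linear in $\lambda$.
Let $\nu$ be the Nakayama functor. By \eqref{2.1}, $\dim\nu P\le d^{O(1)}$.
We have $\Ker\nu\varphi_\lambda\simeq\tau X_\lambda\oplus I_\lambda$, where
$I_\lambda$ is an injective summand of $\nu P$. By (F3), there is an
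injective module $I$ such that
\begin{equation}\label{2.5}
X_\lambda\oplus I\simeq\Ker\nu\varphi_\lambda
\end{equation}
for infinitely many $\lambda$.

The homomorphisms $X_\lambda\oplus I\to\nu P$ with image in
$\Ker\nu\varphi_\lambda$ are the solutions of a linear system that has at
most $d^{O(1)}$ unknowns and coefficients linear in $\lambda$. By Cramer's
rule, its solution space over $k(\lambda)$ has a basis of polynomial vectors
of degree at most $d^{O(1)}$. For almost all $\lambda$, their values span all
solutions. Hence some $k$-linear combination $h_\lambda$ of these vectors
gives an isomorphism \eqref{2.5} at some point where $\nu\varphi_\lambda$ has
its maximal rank. In each of $h_\lambda$ and $\nu\varphi_\lambda$, take a
minor of the largest size that is nonzero at this point. Then \eqref{2.5}
holds outside the at most $d^{O(1)}$ roots of these two minors.

If \eqref{2.5} holds and $X_\lambda$ is not injective, then
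$X_\lambda\simeq\tau X_\lambda$. An injective $X_\lambda$ is the injective
hull of $S$, which excludes at most one more value.

(c) The kernel of $E\to\Ext^1_A(-,X_\lambda)$ is
$\langle\xi_\lambda\rangle$. So an element
$v\in W(Z)\setminus\langle\xi_\lambda\rangle(Z)$ would give a nonsplit
extension of $Z$ by $X_\lambda$. The almost split sequence starting at
$X_\lambda$ is its pullback along some
$h:\tau^{-1}X_\lambda\simeq X_\lambda\to Z$. Thus $vh$ does not lie in
$\langle\xi_\lambda\rangle$. By \eqref{2.3}, $h$ factors through a
homomorphism $g:N_0\to Z$, which is radical. Then $vg$ lies in
$\langle\xi_\lambda\rangle$ by (a), a contradiction.
\end{proof}

From now on, $\xi$ is chosen so that $0$ is ordinary. We denote by
$J_m(\lambda)$ the Jordan block.

\begin{lemma}\label{l4}
Let a problem be stable, $W=W^\circ$, and let $(N,U)$ be an indecomposable
admissible pair of height $m>0$. If there is no pencil, then
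$(N,U)\simeq(N_0,k\xi)$. If there is a pencil, then the pair is given by one
of the matrices
\begin{itemize}
\item[\rm(I)] $\xi I_m+\kappa J_m(\lambda)$ on $N_0^m$, where $\lambda$ is
ordinary;
\item[\rm(II)] $\xi[\,I_m\ 0\,]+\kappa[\,0\ I_m\,]$ on $N_0^m\oplus Y_1$;
\item[\rm(III)] $[\,\xi I_m+\kappa\Theta\ \ v\,]$ on $N_0^m\oplus N'$, where
$N'$ has no summands $Y_i$ and all eigenvalues of $\Theta$ are special.
\end{itemize}
The pairs {\rm(I)} and {\rm(II)} are admissible, indecomposable, and pairwise
nonisomorphic.
\end{lemma}

\begin{proof}
Suppose that there is a pencil. Modulo $\rad W$, the pair is given by two
linear maps from $U$ to the multiplicity space of $Y_1$ (the coefficients of
$\xi$ and $\kappa$) and by one map to the multiplicity space of each other
$Y_i$. By admissibility, all these maps except the coefficient of $\kappa$
are injective. Kronecker's theorem shows that the matrix of the pair is,
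modulo $\rad W$, isomorphic to $[\,u\ \ 0\,]$. Here $u$ is a direct sum of
blocks (II) and blocks $\xi I+\kappa J(\lambda)$ with admissible
$\xi_\lambda$. Thus we may take the matrix in the form
$[\,u+\rho\ \ \rho'\,]$ with radical $\rho$ and $\rho'$.

Let $b$ be a block of $u$, and let $Z$ be indecomposable. We claim that every
column over $(\rad W)(Z)$ has the form $bg$ with radical $g$, unless $b$ has
a special eigenvalue and $Z$ is not one of the $Y_i$. Indeed, on its copies
of $N_0$ the block is triangular with some $\xi_\lambda$ on the diagonal
($\lambda=0$ for (II)). By Lemma \ref{l3}(a,c), every element of
$(\rad W)(Z)$ has the form $\xi_\lambda g'$, and $g'$ is necessarily radical.
So the equations can be solved one after another.

By the claim, $\rho=ug$ for a radical endomorphism $g$, and the automorphism
$(1+g)^{-1}$ makes $\rho=0$. Next, by additions of columns, we make $\rho'$
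zero outside the rows of the blocks with special eigenvalues, and also in all
columns corresponding to the $Y_i$. Then all blocks (I) and (II) and all
remaining copies of the $Y_i$ split off. This gives the required forms. The
last assertion of the lemma is seen modulo $\rad W$.

If there is no pencil, then $W=\langle\xi\rangle$, and the same argument
applies with $u=\xi I_m$.
\end{proof}

For an arbitrary stable problem, its restriction to $W^\circ$ is stable and
has the same vertices. If the restriction has a pencil, we take the vertex of
the pencil for $Y_1$.

\begin{lemma}\label{l5}
A stable problem has exactly one bond with vertex $Y_i$ for each $i>1$, and
also for $i=1$ if $W\ne W^\circ$. The bonds with vertices $Y_2,\dots,Y_q$
remain simple under all subsequent operations.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{l3}(a,c).

Let $(N,U)$ be a nontrivial indecomposable admissible pair. Keeping only the
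columns that correspond to $Y_1,\dots,Y_q$, we get an admissible pair of the
same height for $W^\circ$. It has no nonzero trivial summands, since they
would be summands of $(N,U)$. By Lemma \ref{l4}, each $Y_i$ with $i>1$ occurs
in $N$ exactly $\dim U$ times. By (D2), the quotient by the corresponding
bond vanishes on all indecomposable modules that are later added to $\cC$. On
$\cC$ it is a nonzero subfunctor of a simple functor.
\end{proof}

\section{The reduction algorithm}\label{s3}

Let $(N,U)$ be a nontrivial indecomposable admissible pair with
$\dim M(N,U)\le d$. We reduce it by {\it moves}, each of which leaves the
pair nontrivial. All auxiliary choices (composition series, the elements
$\xi$ and $\kappa$, an ordering of the special values, and so on) are fixed
in advance for each problem and do not depend on the pair.

Let $W/G$ be narrow and $U\not\subset G(N)$. Take a composition series
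\begin{equation}\label{3.1}
G=G_0\subset G_1\subset\dots\subset G_l=W
\end{equation}
and the least $j$ with $U\subset G_j(N)$. The {\it move along $G$} is the
restriction to $G_j$ followed by the cut by $G_{j-1}$. The vertex of
$G_j/G_{j-1}$ is a summand of $N$; we call it the {\it vertex of the move}.
At each step of the algorithm, one of three cases occurs.
\medskip

\noindent(A) {\it There is a loose bond.} We move along a loose bond,
avoiding, if possible, the bond produced by the preceding move. The new bond
contains the old one and takes its place.
\medskip

\noindent(B) {\it The problem is stable and $U\not\subset W^\circ(N)$.} We
move along $W^\circ$. (In cases (A) and (B), the quotient is narrow by Lemma
\ref{l1}(b).)
\medskip

\noindent(C) {\it The problem is stable and $U\subset W^\circ(N)$.} We
restrict it to $W^\circ$ and apply Lemma \ref{l4}. The algorithm {\it stops}
unless the pair has the form (III), in which case we make the following move.

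For $\mu\in k\cup\{\infty\}$, let $W_\mu$ be the maximal subfunctor of $W$
that contains $\xi_\mu$ and whose quotient has vertex $Y_1$; here
$\xi_\infty=\kappa$. A cut does not change the values of $W$ and $\rad W$ on
the old modules, so $W_\mu$ is defined after any number of cuts as well. We
have $U\cap W_\mu(N)=\Ker(\Theta-\mu I)$, where $\Theta$ acts on rows. Choose
a basis of $U$ that begins with a basis of this subspace $U'$, and let
$m'=\dim U'$. The first $m'$ rows vanish on the last $m-m'$ copies of $N_0$,
so
$$
M(N,U')=N_0^{m-m'}\oplus M(N_0^{m'}\oplus N',U').
$$
The second summand has no summands $Y_i$, because the pair with the matrix
$[\,\xi_\mu I_{m'}\ \ *\,]$ has no trivial summands $(Y_i,0)$, as is seen
modulo $\rad W$. Hence the cut by $W_\mu$ preserves the shape (III) and
replaces $\Theta$ by the operator induced on $U/U'$.

Let $\lambda$ be the last eigenvalue of $\Theta$ in the fixed ordering, and
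let $n$ be the size of its largest Jordan block. We cut $d$ times by $W_\mu$
for each special $\mu$ preceding $\lambda$, and then $n-1$ times by
$W_\lambda$. Now $U\ne0$ and $\Theta=\lambda I$. We add the bond $W_\infty$
and restrict to $W_\lambda$. The whole move is determined by $(\lambda,n)$
and contains at most $d^{O(1)}$ cuts.
\medskip

For the purpose of counting, we will also reduce the parts that are cut off.
If a cut by $V$ is proper, then $(N,U\cap V(N))$ is admissible for the
problem obtained by restricting to $V$ instead of cutting (in case (C), we
first add the bond $W_\infty$). The reductions of its nontrivial
indecomposable summands, starting from this problem, will be called {\it
subreductions}. They may have subreductions of their own.

Starting from an initial problem, we have the following property before each
move of a reduction or a subreduction:
\begin{equation}\label{3.2}
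\parbox{25em}{apart from at most two bonds, called {\it active}, the bonds
are simple, have distinct vertices, and remain simple under all operations.}
\end{equation}
Indeed, an initial problem has one bond, and a move (A) replaces an active
bond by another one. For (B), apply Lemma \ref{l5}. In case (C), each bond
other than those with vertices $Y_2,\dots,Y_q$ lies in some $W_\mu$. When we
restrict to $W_\lambda$, the bonds with $\mu\ne\lambda$ are absorbed by the
added one, since $W_\mu\cap W_\lambda\subset W_\infty$. Among the bonds with
$\mu=\lambda$, only the last is kept. The same argument applies to
subreductions. In particular, there are at most $d+2$ bonds before each move.

A move (A) along $K$ is {\it idle} if $K$ was produced by an earlier move (A)
of the same reduction and, from that move on, there have been no proper cuts
and no moves (B) or (C). Let $Y_K$ be the vertex of that earlier move. The
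module $N$ has not changed, so by (D2) $Y_K$ is its only indecomposable
summand on which $W/K$ is nonzero, and $\dim(W/K)(Y_K)=1$. Therefore, {\it an
idle move is determined by the preceding moves}: it selects the unique factor
with vertex $Y_K$.

\begin{lemma}\label{l6}
A reduction with $s$ proper cuts has $O(s+1)$ moves that are not idle. Every
reduction stops after $O(d^2)$ moves.
\end{lemma}

\begin{proof}
Suppose that eleven successive moves of types (B) and (C) start from stable
problems $\cP_0,\dots,\cP_{10}$ with the same pair $(N,U)$. Let $\cY_i$ be
the set of vertices of $\cP_i$. These vertices are summands of $N$, so they
lie in the category $\cC_0$ of $\cP_0$. By (D1), an element that is
admissible for $\cP_i$ on the sum of its vertices is admissible for all
problems between $\cP_0$ and $\cP_i$. Hence $\cY_i\subset\cY_{i+1}$, and the
inclusion is strict after a move (B). If a move (C) is made from $\cP_i$ and
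$\cY_{i+1}=\cY_i$, then by Lemma \ref{l3}(a) the functor $W^\circ$ of
$\cP_{i+1}$ is generated by one admissible element, so the next move is (B).
Thus $\cY_{10}\setminus\cY_0$ has at least five elements.

Take an element that is admissible for $\cP_{10}$ on the sum of its vertices,
and let $\eta$ be its restriction to the sum of the vertices in $\cY_0$. Then
$\eta$ is admissible for $\cP_0$. On $\cC_0$, the functor of $\cP_{10}$ has
five nonisomorphic simple quotients in which $\eta$ vanishes. This
contradicts Lemma \ref{l1}(b) for $\cP_0$ and $G=\langle\eta\rangle$.

So there are $O(s+1)$ moves (B) and (C). By \eqref{3.2}, a sequence of moves
(A) without proper cuts contains at most two moves that are not idle. This
proves the first assertion.

Now consider a sequence of consecutive idle moves. Let $h$ be the least
dimension of an indecomposable $Z\not\simeq Y_K$ with $(W/K)(Z)\ne0$, where
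$K$ runs over the bonds used in this sequence. An idle move along $K$ cuts by
a subfunctor $V\supset K$ with $(V/K)(Y_K)=0$. Each indecomposable module
added by this cut has the form $M(N_1,U_1)$, where $U_1\ne0$ embeds in
$(V/K)(N_1)$. So its dimension exceeds $h$. After the move, the quotient by
the new bond vanishes on all old indecomposable modules except $Y_K$. By the
rule for choosing a bond in (A), $h$ increases after every two moves. Hence
the sequence has at most $2d$ moves. It remains to note that $s<d$.
\end{proof}

We make one modification of the algorithm, depending on an integer $L\ge1$.
At the beginning of the reduction from an initial problem, we use the
filtration of Lemma \ref{l2}(b) in place of \eqref{3.1}. We do so until the
algorithm stops or one of the following conditions holds:
\begin{itemize}
\item[$(\alpha)$] a move has selected an $L$-large factor;
\item[$(\beta)$] the distinct vertices of the simple bonds have total
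dimension greater than $L$.
\end{itemize}
The initial problem and the moves made up to this moment form the {\it
opening}. After it, we proceed as before. All moves of the opening, except
possibly the last, are moves of the original algorithm for suitable
composition series. So \eqref{3.2} and the bound $O(d^2)$ remain valid.

\begin{lemma}\label{l7}
Suppose that the reduction of some module leads from an initial problem to a
problem $\cP$. Then the reduction of every indecomposable module of dimension
at most $d$ that belongs to $\cP$ begins with the same moves.
\end{lemma}

\begin{proof}
By (D1), the module belongs to all the preceding problems. So it suffices to
consider one move. If a pair $(N,U)$ admits the restriction to $G_j$ and
remains nontrivial after the cut by $G_{j-1}$, then $U\subset G_j(N)$ and
$U\not\subset G_{j-1}(N)$. Hence the algorithm makes this move for $(N,U)$.

Suppose that a pair admits the operations of a move (C) with data
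$(\lambda,n)$ and remains nontrivial. Then $U\subset W^\circ(N)$. The pair
cannot be (I) or (II), since these pairs meet no $W_\mu$ with special $\mu$.
So it has the form (III). As the cuts turn $\Theta$ into a nonempty matrix
$\lambda I$, its last eigenvalue is $\lambda$ and the largest Jordan block
for $\lambda$ has size $n$.
\end{proof}

Put two modules in the same part if their reductions consist of the same
moves and stop at pairs of the same form and height. Let each simple module
form a separate part. By Lemmas \ref{l4} and \ref{l7}, each part is a point
or a whole line (I). We obtain a division ${\cal D}_L$ of the set of
indecomposable modules of dimension at most $d$. By Lemma \ref{l3}(b) and
\eqref{3.2}, each of its lines has at most $d^{O(1)}$ punctures.

There are fewer than $rd$ initial problems, and each move has at most
$4\cdot2^d+d^{O(1)}$ outcomes. So Lemma \ref{l6} gives the rough estimate
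\begin{equation}\label{3.3}
f(d,A)\le r\,2^{O(d^3)}.
\end{equation}

\section{Estimate of the number of reductions}\label{s4}

The aim of this section is the following recursive estimate.

\begin{theorem}\label{t1}
There is an absolute constant $c_1$ such that, for
$L=\lceil c_1\log d\rceil$ and $3L+1\le d$,
$$
f(d,A)\le d^{O(1)}\,2^d\,f(3L+1,A).
$$
\end{theorem}

We begin with two auxiliary lemmas.

\begin{lemma}\label{l8}
Any two divisions of the same set have the same number of lines, and the same
difference between the number of points and the total number of punctures.
Hence, if each line of a division has at most $e$ punctures, then this
division has at most $e+1$ times as many parts as any other.
\end{lemma}

\begin{proof}
For two lines $X_\lambda$ and $X'_\mu$, the set of $(\lambda,\mu)$ with
$X_\lambda\simeq X'_\mu$ is constructible. So the intersection of the lines
is finite or cofinite in both. This gives a one-to-one correspondence between
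the lines of the two divisions.

The common part of two corresponding lines defines a constructible bijection
between cofinite subsets $C,C'\subset k$. Up to a finite set, its graph is an
irreducible curve whose two projections are generically injective, and hence
purely inseparable. The smooth projective model of this curve maps
bijectively onto both projective lines. Therefore,
$|k\setminus C|=|k\setminus C'|$.

Now count the modules that lie outside all these common parts. For either
division, their number is the number of points plus $\sum|k\setminus C|$
minus the number of punctures. The lemma follows.
\end{proof}

\begin{lemma}\label{l9}
A narrow functor on the category of any problem is nonzero on at most
$4d(d+1)$ modules of a given line {\rm(I)}.
\end{lemma}

\begin{proof}
Restrict the functor to the sums of those modules of the line that lie in its
category. It suffices to show that a composition of $d(d+1)$ nonisomorphisms
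between modules of the line is zero.

A homomorphism between two distinct modules of the line induces on $T$ a map
that intertwines Jordan blocks with distinct eigenvalues. So it is zero on
$T$ and factors through $N_0^m$. Our composition contains either $d$
consecutive radical endomorphisms of one module, or $d+1$ homomorphisms
between distinct modules. In the second case, it factors through a product of
$d$ endomorphisms of $N_0^m$. They are radical, since they factor through
modules of the line, which are not summands of $N_0^m$. A product of $d$
radical endomorphisms of a module of dimension at most $d$ is zero.
\end{proof}

We count separately the openings and their continuations.

\begin{lemma}\label{l10}
If $3L+1\le d$, then there are at most $d^{O(1)}\,8^L f(3L+1,A)$ openings.
\end{lemma}

\begin{proof}
Call a problem {\it light} if it has an admissible element on a module of
dimension at most $3L$. Then some indecomposable module of dimension at most
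$3L+1$ belongs to it. By Lemma \ref{l7}, each sequence of moves that leads to
a light problem is a beginning of the reduction of such a module. By Lemma
\ref{l8}, these modules occupy at most $d^{O(1)}f(3L+1,A)$ parts of
${\cal D}_L$. By Lemma \ref{l6}, the number of sequences leading to light
problems has a bound of the same form. So has the number of initial problems,
since $f(3L+1,A)\ge r$.

Suppose that the opening has not ended at a problem that is not light. The
distinct vertices of its simple bonds have total dimension at most $L$, and
there are at most two loose bonds. Hence, for some loose bond $K$, the
functor $W/K$ vanishes on all modules of dimension at most $L$. Otherwise, a
general element on a suitable module of dimension at most $3L$ would be
admissible.

By (D2), this property of $K$ is preserved by the operations, and it passes
to any bond that absorbs $K$. A move along such a bond gives $(\alpha)$, and
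if such a bond becomes simple, we have $(\beta)$. By the rule in (A), the
opening ends within two moves.

Thus each opening is obtained by at most three moves from an initial problem
or from a sequence leading to a light problem. Each of these moves has at
most $10\cdot2^L+d^{O(1)}$ outcomes.
\end{proof}

\begin{lemma}\label{l11}
There is an absolute constant $c_1$ such that, for $L\ge c_1\log d$, at most
$2^{d+1}$ parts of ${\cal D}_L$ have the same opening.
\end{lemma}

\begin{proof}
If the algorithm stops in the opening, then there are at most $2d$ parts.
Otherwise, let $\cP^*$ be the problem at the end of the opening. Choose a
module in the given part, and let $(N^*,U^*)$ be its pair for $\cP^*$, of
height $m$. We will write a binary word of length at most $d$ from which the
part can be recovered when the opening is known.
\medskip

\noindent{\it Step 1: the description.} Continue the reduction from
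$(N^*,U^*)$. At each proper cut, carry out all its subreductions,
recursively, before going on. The heights of the pairs at which all these
reductions stop are positive and add up to $m$. So there are at most $m$
reductions and fewer than $m$ proper cuts in all. By Lemma \ref{l6}, there
are $O(m)$ moves that are not idle.

We record, in the order of their occurrence, the following $O(m)$ events: a
move that is not idle, the start of a subreduction, and the stop of a
reduction. A move is recorded before its subreductions. For each event, we
write its type and the numbers of the move and of the cut at which it occurs.
For a move (C), we add $(\lambda,n)$, giving $\lambda$ by its number among
the special values. For a stop, we add the form and the height of the pair,
but not the parameter in (I). All this takes $O(\log d)$ bits per event.

It remains to describe the moves (A) and (B) that are not idle. The narrow
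functor $\Phi=W/G$ of such a move is known from the preceding record. We name
the vertex $Y$ of the move and indicate one of the at most four factors with
this vertex. Being a summand of the current module $N$, the vertex is either
the module of a completed subreduction or a summand of $N^*$.

In the first case, we give the number of the subreduction. Its record
determines $Y$, up to the parameter if it has stopped at (I). Since
$\Phi(Y)\ne0$, Lemma \ref{l9} allows us to give the parameter in $O(\log d)$
bits.

In the second case, if $Y$ has been named before, we refer to it in
$O(\log d)$ bits. Otherwise, we give $w=\dim Y$ and the number of $Y$ in a
fixed list of the indecomposable modules of dimension $w$ on which $\Phi$ is
nonzero. By Lemma \ref{l2}(a), this takes $\dim Y+O(\log d)$ bits.

Since idle moves are determined by the preceding ones, the record determines
all the problems successively, and finally the part. Its length is at most
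\begin{equation}\label{4.1}
c_2\,m\log d+\sum\dim Y,
\end{equation}
where the sum is over the distinct summands of $N^*$ that have to be named.
The constant $c_2$ does not depend on $L$.
\medskip

\noindent{\it Step 2: the gain from the opening.} Suppose that the opening
has ended by $(\beta)$. The vertices of the simple bonds of $\cP^*$ are
known, so we regard them as already named. Each of them occurs in $N^*$ at
least $m$ times. Hence the sum in \eqref{4.1} is at most $\dim N^*-mL$.

Suppose that it has ended by $(\alpha)$, that is, by a cut by $V$ with
$L$-large $W/V$. After the cut, $(W'/V')(M(N_1,U_1))=(W/V)(N_1)$. Passing to
quotients and to components does not increase the rank of a homomorphism, so
$W'/V'$ is $L$-large too. Let $K$ be a bond of $\cP^*$ containing $V'$. The
functor $\Psi=W'/K$ is narrow and $L$-large.

We begin the word with the list of the distinct indecomposable summands $Y$
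of $N^*$ such that $\Psi(Y)\ne0$, and afterwards regard them as already
named. By Lemma \ref{l2}(a), each of them takes
$$
\dim Y-L+O(\log d)\le\dim Y-L/2
$$
bits if $c_1$ is large enough. Its further copies in $N^*$ have dimension
greater than $L$ and take no bits. Since $U^*$ embeds in $\Psi(N^*)$ and
$\dim\Psi(Y)\le4$, there are at least $m/4$ such summands, counted with
multiplicities. So the list and the sum in \eqref{4.1} together take at most
$\dim N^*-mL/8$ bits.

In both cases, the length of the word is at most $d-mL/8+c_2m\log d$. This
does not exceed $d$ if $c_1\ge8c_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $c_1$ from Lemma \ref{l11}. Then $8^L\le d^{O(1)}$. By Lemmas \ref{l10}
and \ref{l11}, the division ${\cal D}_L$ has at most
$r+d^{O(1)}2^{d+1}f(3L+1,A)$ parts, and $r\le f(3L+1,A)$.
\end{proof}

\section{Number of modules}\label{s5}

We now drop the assumptions on $A$ and $d$ made in Section \ref{s2}.

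\begin{theorem}\label{t2}
There is an absolute constant $c$ such that
$$
f(d,A)\le r\,d^{\,c}\,2^d
$$
for all $d\ge1$ and all tame algebras $A$ with $r$ simple modules.
\end{theorem}

\begin{proof}
Passing to the basic algebra does not increase the dimensions of modules, and
the dimension vector is constant along a line. So we may assume that $A$ is
basic. The modules of dimension at most $d$ are modules over the tame algebra
$A/R^d$, to which the preceding sections apply.

Let $F(d)$ be the supremum of $f(d,A)/r$ over all basic tame algebras and all
algebraically closed fields. Then $F(1)=1$, and $F(d)$ is finite by
\eqref{3.3}. By Theorem \ref{t1},
\begin{equation}\label{5.1}
F(d)\le d^{O(1)}\,2^d\,F(3L+1),\qquad L=\lceil c_1\log d\rceil,
\end{equation}
for all large $d$. Since $4^{3L+1}\le d^{O(1)}$, induction gives
$F(d)\le c_34^d$ for all $d$ and some constant $c_3$. Substituting this into
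the right-hand side of \eqref{5.1}, we obtain $F(d)\le d^{O(1)}2^d$.
\end{proof}

The estimate \eqref{1.1} is proved in \cite{bs} for a particular system of
series over a basic algebra. It consists of the cokernels of the
indecomposable canonical matrices of \cite{ser}. These are minimal projective
presentations $\varphi$ or $\varphi_0+\lambda\varphi_1:P\to Q$,
$\lambda\in k$, whose cokernels form a full system of nonisomorphic
indecomposable modules. Let us show that Theorem \ref{t2}, with a larger $c$,
also bounds the number of these matrices that give a module of dimension at
most $d$. This is clear for $d=1$.

For such a one-parameter matrix, $Q$ has at most $d$ summands, and the
generic cokernel has dimension at most $d$. If the cokernel at some $\lambda$
has a greater dimension than the generic one, then so has its quotient by
$R^{d+1}$, and the rank of $P\to Q/R^{d+1}Q$ drops at $\lambda$. By
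\eqref{2.1} for $A/R^{d+1}$, this happens for at most $4d(d+1)$ values. Make
them punctures, and regard their cokernels as separate points if they have
dimension at most $d$. We get a division with at least as many parts as there
are matrices. By Lemma \ref{l8}, it has at most $(2d+1)^2f(d,A)$ parts.

Finally, the algebras of Gelfand and Ponomarev show that Theorem \ref{t2} is
sharp up to the power of $d$.

\begin{theorem}\label{t3}
For all $r$ and $d$, there is a tame algebra $A$ with $r$ simple modules such
that $f(d,A)\ge r(2^d-1)$. Moreover,
$$
\sup_{A\ {\rm tame}}\ \limsup_{d\to\infty}f(d,A)^{1/d}=2.
$$
\end{theorem}

\begin{proof}
By \cite{gel,but}, the local algebra $A_l=k[x,y]/(xy,x^l,y^l)$ is tame, and
its indecomposable modules are the string modules and the band modules. The
string modules of dimension $n$ correspond bijectively to the words of length
$n-1$ in the letters $x$ and $y^{-1}$ without $l$ equal consecutive letters.
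The band modules form disjoint lines, each with the single puncture $0$. In
this division, there are as many punctures as lines. By Lemma \ref{l8}, every
division has at least as many parts as there are string modules.

Hence $f(d,A_d)\ge2^d-1$, and the product of $r$ copies of $A_d$ satisfies
the first assertion. Now fix $l\ge2$. Every concatenation of words of length
$l$ that begin with $xy^{-1}$ gives a string module over $A_l$. So
$f(nl+1,A_l)\ge2^{(l-2)n}$, and the growth rate of $A_l$ is at least
$2^{1-2/l}$. Together with Theorem \ref{t2}, this proves the second
assertion.
\end{proof}

The base $2$ is also optimal if only lines are counted. Indeed, $A_d$ has a
line of $d$-dimensional modules for each primitive cyclic word of length
$d\ge2$ in two letters, and there are $(1+o(1))2^d/d$ such words.

\end{document}
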